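\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmChr}{Christensen's theorem}
\newtheorem*{thmA}{Theorem \ref{th:separated}}
\newtheorem*{thmB}{Theorem \ref{th:truncated}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\defeq}{:\equiv}
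\newcommand{\pto}{\to_{*}}
\newcommand{\dfn}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Localizing at large families of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen proved in homotopy type theory that, for an arbitrarily large family
$f$ of $(n-1)$-connected maps, the $n$-truncated $f$-local types in a universe are
reflective. We weaken both hypotheses. First, the map $S^n \to 1$, which governs
his connectivity and truncation conditions, can be replaced by any small family
of maps between compact types. This gives non-accessible localizations whose
local types are not truncated. Second, the maps need only be $n$-acyclic.
Neither extension uses further axioms. Third, assuming choice, the $n$-truncated
types that are null for an arbitrary large family of types form a modality, with
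no connectivity hypothesis at all. In spaces, the same statement for arbitrary
families of maps implies the weak Vop\v{e}nka principle.
\end{abstract}

\maketitle

\section{Introduction}

Spaces can be localized at any set of maps. For proper classes of maps the answer
depends on set theory: Casacuberta and Guti\'errez~\cite{CG}, using work of
Prze\'zdziecki~\cite{P1}, showed that the existence of all such localizations is
equivalent to the weak Vop\v{e}nka principle, a large cardinal axiom. An existence
theorem that avoids such axioms must therefore use some special feature of the
class. Casacuberta, Scevenels and Smith~\cite{CSS} treated classes of surjections
of groups, and so obtained a localization that cannot be shown in ZFC to come from
a set of maps.

In homotopy type theory the corresponding problem is to localize the types of one
universe at a family of maps that lives in a larger one. Christensen~\cite{Chr}
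solved it for truncated types and highly connected maps. This paper extends his
theorem to local types that are not truncated and to maps that are not highly
connected.

\subsection*{Background}

We work in the same setting as~\cite{Chr}: the type theory of~\cite{Uni}, with the
higher inductive types of~\cite{RSS} and with propositional resizing. Fix a
universe $\UU$, and let $\UU'$ be a larger universe containing $\UU$ and all the
families under discussion. A type is \dfn{small} if it is equivalent to a type in
$\UU$. Smallness is a proposition, and resizing says that all propositions are
small. A family of maps is small if its index type, domains and codomains are.
Families are not assumed to be small unless we say so.

Let $f : \prod_{i:I}(A_i \to B_i)$. A type $Y$ is \dfn{$f$-local} if each
$f_i^* : Y^{B_i} \to Y^{A_i}$ is an equivalence, and \dfn{$f$-separated} if each
$f_i^*$ is an embedding. It is \dfn{$E$-null}, for a type $E$, if it is local for
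$E \to 1$, and similarly for a family of types. A subuniverse is \dfn{reflective}
if every type has an initial map to one of its members, and a \dfn{modality} if it
is also closed under $\Sigma$-types. A reflective subuniverse of $\UU$ is
\dfn{accessible} if it consists of the local types for a small family.

By~\cite[Theorem~2.41]{RSS}, $f$ generates an orthogonal factorization system
$(\cL_f, \cR_f)$ on $\UU'$, where $\cR_f$ consists of the maps right orthogonal to
every $f_i$. Factoring $X \to 1$ gives the reflection $\eta : X \to L_f X$ into the
$f$-local types of $\UU'$, so $\eta$ lies in $\cL_f$. If every $B_i$ is
contractible, then $L_f$ is a modality $O$, called a \dfn{nullification}. In that
case $\cL_f$ consists of the maps whose fibres $F$ are \dfn{$O$-connected}, meaning
that $OF$ is contractible~\cite{RSS}.

\subsection*{Motivation}

Our starting point is~\cite[Theorem~3.3]{Chr}.

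\begin{thmChr}
If $n \geq -1$ and every map in the family $f$ is $(n-1)$-connected, then the
$f$-local $n$-types form a reflective subuniverse of $\UU$.
\end{thmChr}

Such a subuniverse lies between the $(n-1)$-types and the $n$-types, so the
reflection truncates a type and then passes to a quotient of
$\pi_n$~\cite[Remark~3.4]{Chr}. One would like to localize at large families in
ways that keep infinitely many homotopy groups, or that change homotopy groups in
several degrees. Neither hypothesis can simply be deleted, because in spaces either
deletion implies the weak Vop\v{e}nka principle (Proposition~\ref{pr:sharp}).

\subsection*{Main results}

The first theorem dispenses with truncation. Compact types are defined in
Definition~\ref{de:compact}; they include all finite cell complexes.

\begin{thmA}
Let $g$ be a small family of maps between compact types, and let $f$ be any family
of maps in $\cL_g$. Then the $g$-separated $f$-local types form a reflective
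subuniverse of $\UU$.
\end{thmA}

Christensen's theorem is the case where $g$ is the single map $S^n \to 1$. Indeed,
$\cL_g$ is then the class of $(n-1)$-connected maps, and the $g$-separated types
are the $n$-types. At the other extreme, if $g$ is the map $H \to 1$ for a finite
complex $H$ with contractible suspension, then every type is $g$-separated.

The second theorem keeps truncation and addresses connectivity.
Following~\cite{BJR}, a type is \dfn{$n$-acyclic} if its suspension is
$n$-connected, and a map is $n$-acyclic if its fibres are. Every $(n-1)$-connected
map is $n$-acyclic. In contrast, there are types that are $n$-acyclic for all $n$
and are not even simply connected~\cite{BJR}. By the \dfn{axiom of choice} we mean
that every product of merely inhabited types over a set is merely inhabited. This
holds in the simplicial model~\cite[Theorem~5.12]{Chr}.

\begin{thmB}
Let $n \geq -1$ and let $f$ be any family of $n$-acyclic maps.
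\begin{enumerate}
\item[(a)] The $f$-local $n$-types form a reflective subuniverse of $\UU$.
\item[(b)] Assume the axiom of choice, and let $E$ be any family of types. Then the
$n$-types that are $f$-local and $E$-null form a reflective subuniverse of $\UU$.
In particular, the $E$-null $n$-types form a modality on $\UU$.
\end{enumerate}
\end{thmB}

As in~\cite{Chr}, we localize in $\UU'$ and show that small types have small
localizations. The new work lies in three smallness theorems. The one behind
part~(b) has to allow the homotopy groups to grow. In spaces, for example,
nullification at $K(\Z[1/2],1)$ turns $K(\Z,2)$ into its $2$-adic completion. We
control this growth by the way a modality acts on the Eilenberg--Mac Lane spaces
of the prime fields.

\subsection*{Organization}

Section~\ref{se:small} contains the two smallness theorems that do not use choice,
and Section~\ref{se:modal} contains the third. Section~\ref{se:main} deduces the
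main theorems, their versions for factorization systems, and an application to
acyclic types. Section~\ref{se:spaces} gives non-accessible examples and shows why
some hypotheses are needed. Section~\ref{se:past} discusses earlier work.

\section{Smallness}\label{se:small}

Small types are closed under $\Sigma$, $\Pi$, identity types, truncations, pushouts
and sequential colimits. We also use the following facts.
\begin{enumerate}
\item[(S1)] A subtype of a small type is small, and so is a set that receives a
surjection from a small type~\cite[Proposition~2.2 and Lemmas~2.3, 2.4]{Chr}.
\item[(S2)] A truncated type is small if its set of components and its homotopy
groups at all base points are small~\cite[Proposition~2.8]{Chr}.
\item[(S3)] A retract of a small type is small.
\end{enumerate}
For (S3), suppose that $r : Z \to Y$ has a section $s$. In the sequence
$Z \to Y \to Z \to \cdots$ with maps $r, s, r, \ldots$, the copies of $Y$ have
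colimit $Y$. Hence so do the copies of $Z$.

\subsection{Maps generated by compact types}

\begin{defn}\label{de:compact}
A type $C$ is \dfn{compact} if, for every sequence $F_0 \to F_1 \to \cdots$ of
families $C \to \UU'$, the canonical map
$\colim_k \prod_{c:C} F_k(c) \to \prod_{c:C} \colim_k F_k(c)$ is an equivalence.
\end{defn}

Sequential colimits commute with $\Sigma$-types and identity types, and therefore
with pullbacks and fibres~\cite{SDR,R2}. A product over a pushout is a pullback of
products, so compact types are closed under pushouts. Since $\emptyset$ and $1$ are
compact, so are all finite cell complexes.

\begin{thm}\label{th:replacement}
Let $g : \prod_{j:J}(C_j \to D_j)$ be a small family of maps between compact types,
and let $p : X \to Y$ lie in $\cL_g$. If $X$ is small and each
$g_j^* : Y^{D_j} \to Y^{C_j}$ has small fibres, then $Y$ is small.
\end{thm}

\begin{proof}
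We will factor $p$ as $X \to Z \to Y$, with $Z$ small and $Z \to Y$ in $\cR_g$.
Lifting $p$ against $Z \to Y$ then gives a section of the latter map, and (S3)
finishes the proof. The factorization comes from Kelly's small object argument,
carried out fibrewise over $Y$. Its fibres are not known to be small, but we will
see that its total spaces are.

Let $e \equiv (j,\beta)$ range over $\sum_{j:J} (D_j \to Y)$. For a family
$F : Y \to \UU'$, put
\[
  F^C_e \defeq \prod_{c:C_j} F(\beta(g_j c)), \qquad
  F^D_e \defeq \prod_{d:D_j} F(\beta d),
\]
and let $\rho : F^D_e \to F^C_e$ be restriction along $g_j$. The projection
$\sum_y F(y) \to Y$ lies in $\cR_g$ exactly when $\rho$ is an equivalence for
every $e$.

\emph{Step 1: adjoining extensions.}
For $y : Y$, let $C_e(y)$ and $D_e(y)$ be the fibres of $\beta \circ g_j$ and
$\beta$ over $y$. The map $g_j$ induces $C_e(y) \to D_e(y)$. Let $P_e(y)$ be the
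pushout of
\[
  F^C_e \times C_e(y) \longleftarrow F^D_e \times C_e(y)
  \longrightarrow F^D_e \times D_e(y).
\]
The maps $g_j$ and $\rho$ induce $u : P_e(y) \to F^C_e \times D_e(y)$. Evaluation
followed by transport induces $v : P_e(y) \to F(y)$. In both cases the defining
square commutes by reflexivity. Let $F^+(y)$ be the pushout of
\[
  \sum_e F^C_e \times D_e(y) \xleftarrow{\ u\ } \sum_e P_e(y)
  \xrightarrow{\ v\ } F(y).
\]
Write $\iota : F(y) \to F^+(y)$ for the right inclusion, and define
$\varepsilon : F^C_e \to (F^+)^D_e$ by
$\varepsilon(\varphi)(d) \defeq \mathsf{inl}(e,\varphi,(d,\refl))$.
On the two point constructors of $P_e$, the gluing homotopy of $F^+$ gives paths
\[
  s(\varphi,c) : \varepsilon(\varphi)(g_j c) = \iota(\varphi c), \qquad
  r(\psi,d) : \varepsilon(\rho\psi)(d) = \iota(\psi d).
\]
Its naturality along the path constructor of $P_e$ gives
$s(\rho\psi,c) = r(\psi,g_j c)$, because $u$ and $v$ send that constructor to
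reflexivity. Thus both triangles in
\begin{equation}\label{eq:filler}
\begin{tikzcd}
  F^D_e \arrow[r,"\iota"] \arrow[d,"\rho"'] & (F^+)^D_e \arrow[d,"\rho"] \\
  F^C_e \arrow[r,"\iota"'] \arrow[ur,"\varepsilon"] & (F^+)^C_e
\end{tikzcd}
\end{equation}
commute, and they paste to the reflexivity homotopy of the square.

\emph{Step 2: if $T \defeq \sum_y F(y)$ is small, then so is $\sum_y F^+(y)$.}
For each $j$, the types
\[
  Q_j \defeq \sum_{\beta} F^C_{(j,\beta)}
     \simeq \sum_{h : C_j \to T} \fib_{g_j^*}(\mathsf{pr}_1 \circ h)
  \qquad\text{and}\qquad
  R_j \defeq \sum_{\beta} F^D_{(j,\beta)} \simeq T^{D_j}
\]
are small, the first by the hypothesis on $g_j^*$. Summing over $y$ preserves
pushouts, and we have $\sum_y C_e(y) \simeq C_j$ and $\sum_y D_e(y) \simeq D_j$.
So $\sum_y \sum_e P_e(y)$ is a pushout of
\[
  \sum_j Q_j \times C_j \longleftarrow \sum_j R_j \times C_j
  \longrightarrow \sum_j R_j \times D_j ,
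\]
and is small. In turn, $\sum_y F^+(y)$ is the pushout of $\sum_j Q_j \times D_j$
and $T$ under this type, so it is small as well.

\emph{Step 3: iteration.}
Set $F_0 \defeq \fib_p$, $F_{k+1} \defeq F_k^+$ and
$F_\infty(y) \defeq \colim_k F_k(y)$. The map $p$ factors through
\[
  Z \defeq \sum_y F_\infty(y) \simeq \colim_k \sum_y F_k(y),
\]
which is small by Step~2. Fix $e$. By compactness, the map $\rho$ for $F_\infty$ is
the colimit of the maps $\rho$ for the $F_k$. To prove that its fibres are
contractible, it suffices to consider the fibre over a point coming from a finite
stage. That fibre is the sequential colimit of the corresponding fibres at the
later stages. By~\eqref{eq:filler}, each transition map between those fibres
factors through a fibre of an identity map, and so through $1$. The colimit is
therefore contractible. Hence $Z \to Y$ lies in $\cR_g$.
\end{proof}

\begin{rem}
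This proof does not use resizing. The fibre of $Y \to Y^{\susp C}$ over a point
$(y,\, y',\, \mu : C \to (y = y'))$ is the fibre of $(y = y') \to (y = y')^C$ over
$\mu$. So for $g : S^n \to 1$, the hypothesis on $Y$ holds whenever the
$(n+1)$-fold iterated identity types of $Y$ are small. We thus recover
Christensen's smallness result~\cite[Proposition~2.2]{Chr}, and for $n = 0$ that
of Rijke~\cite{R1}.
\end{rem}

\subsection{Acyclic maps}

For types $F$ and $Z$, the following are equivalent: $Z$ is $\susp F$-null; the
identity types of $Z$ are $F$-null; the map $Z \to Z^F$ is an embedding
(see~\cite[Lemma~2.15]{CORS}). Hence $F$ is $n$-acyclic if and only if the identity
types of every $n$-type are $F$-null. By currying, the $n$-acyclic types are closed
under $\Sigma$-types. A type is $0$-acyclic if and only if it is merely inhabited,
and $1$-acyclic if and only if it is connected~\cite[Section~3]{BJR}.

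Recall that if $W$ is pointed and $(m-1)$-connected, $m \geq 1$, and $M$ is an
abelian group, then $\pi_m$ gives an equivalence
\begin{equation}\label{eq:EM}
  (W \pto K(M,m)) \simeq \Hom(\pi_m W, M).
\end{equation}
This is~\cite[Theorem~5.1]{BDR} applied to $\|W\|_m$.

\begin{lem}\label{le:cover}
Let $p : X \to Y$, $x : X$ and $m \geq 2$, and suppose that $X$ and $\|Y\|_{m-1}$
are small. Let $X'$ and $Y'$ be the fibres of $X$ and $Y$ over
$|px| : \|Y\|_{m-1}$, and put $G \defeq \pi_m(Y,px)$. Then $X'$ is small. Moreover,
if $M$ is an abelian group such that $K(M,m-1)$ is null for every fibre of $p$,
then restriction
\[
  \Hom(G,M) \simeq (Y' \pto K(M,m)) \longrightarrow (X' \pto K(M,m))
\]
is an embedding. If in addition $M$ is small, then $\Hom(G,M)$ is small.
\end{lem}

\begin{proof}
The type $X'$ is a fibre of a map between small types. The type $Y'$ is
$(m-1)$-connected with $\pi_m Y' \cong G$, so \eqref{eq:EM} gives the displayed
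equivalence. The map $X' \to Y'$ is a pullback of $p$, so its fibres $F_y$ are
fibres of $p$. Every identity type of $K \defeq K(M,m)$ is merely equivalent to
$K(M,m-1)$, so each $K \to K^{F_y}$ is an embedding. The product of these maps over
$y : Y'$ is $K^{Y'} \to K^{X'}$, which is therefore an embedding. It commutes with
evaluation at the base points, and passing to fibres gives the pointed statement.
The last claim follows from (S1).
\end{proof}

\begin{thm}\label{th:acyclic-small}
Let $n \geq -1$. If $X$ is small and $p : X \to Y$ is $n$-acyclic, then $\|Y\|_n$
is small.
\end{thm}

\begin{proof}
We show that $\|Y\|_m$ is small for $-1 \leq m \leq n$, by induction. The case
$m = -1$ is resizing. If $n \geq 0$, then $p$ is surjective, so (S1) gives the case
$m = 0$. For $m \geq 1$, by (S2) and surjectivity it is enough to show that
$G \defeq \pi_m(Y,px)$ is small for each $x : X$. When $m = 1$, the fibres of $p$
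are connected, so $G$ is a quotient of $\pi_1(X,x)$.

Let $m \geq 2$, and use the notation of Lemma~\ref{le:cover}. Both $Y'$ and the
fibres of $X' \to Y'$ are $m$-acyclic, so $X'$ is too. Thus $\susp X'$ and
$\susp Y'$ are $m$-connected. Consider
\[
  \theta : \pi_{m+1}(\susp X') \longrightarrow \pi_{m+1}(\susp Y').
\]
Lemma~\ref{le:cover} applies to every abelian group $M$ in $\UU'$, since $K(M,m-1)$
is the loop space of an $n$-type. By the loop--suspension adjunction
and~\eqref{eq:EM}, it says that $\Hom(\theta,M)$ is injective. Taking $M$ to be the
cokernel of $\theta$ shows that $\theta$ is surjective. Its domain is small, and
hence so is its codomain. By the Freudenthal theorem~\cite[Theorem~8.6.4]{Uni},
$Y' \to \Omega\susp Y'$ is $(2m-2)$-connected. As $m \leq 2m-2$, the codomain of
$\theta$ is isomorphic to $G$.
\end{proof}

\section{Truncated modalities}\label{se:modal}

Throughout this section we assume the axiom of choice. Excluded middle then holds,
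and the classical theory of abelian groups is available~\cite[Chapter~10]{Uni}.
Choice also implies that $\pi_0$, and hence each $\pi_i$, preserves products
indexed by sets.

Call a modality $O$ on $\UU'$ \dfn{admissible} if all sets are modal and there is
an $n$ for which all modal types are $n$-truncated. For $j \geq 1$, let $\cM_j$ be
the class of abelian groups $M$ such that $K(M,j)$ is modal. The letter $k$ denotes
a prime field, $\Q$ or $\F_\ell$, and $\Hom$ and $\Ext$ are taken over $\Z$. We use
freely that $O$ preserves binary products, and that modal types are closed under
$\Sigma$, $\Pi$, identity types and retracts~\cite[Section~1]{RSS}.

\begin{lem}\label{le:closure}
Let $O$ be admissible and let $j \geq 1$.
\begin{enumerate}
\item[(a)] $\cM_{j+1} \subseteq \cM_j$, and $\cM_j$ is closed under retracts and
set-indexed products.
\item[(b)] If $k \in \cM_j$, then every $k$-vector space is in $\cM_j$.
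\item[(c)] If $\Q \in \cM_j$ and $\F_\ell \in \cM_{j+1}$, then
$\Z/\ell^\infty \in \cM_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the closure properties of modal types. Part (b) follows from
(a), since every vector space is a retract of a power of $k$.

For (c), a short exact sequence $0 \to M' \to M \to M'' \to 0$ gives a fibre
sequence
\[
  K(M',i) \to K(M,i) \to K(M'',i) \to K(M',i+1).
\]
So each $\cM_i$ is closed under extensions and under kernels of surjections, and
$M'' \in \cM_i$ whenever $M \in \cM_i$ and $M' \in \cM_{i+1}$. It follows that
$\cM_{j+1}$ contains each $\Z/\ell^r$. It then contains the $\ell$-adic integers
$\Z_\ell$, which form the kernel of the surjective endomorphism $1 - \text{shift}$
of $\prod_r \Z/\ell^r$. By (b), $\Q_\ell \in \cM_j$. Hence
$\Z/\ell^\infty \cong \Q_\ell/\Z_\ell$ is in $\cM_j$.
\end{proof}

The next lemma is a type-theoretic form of a dichotomy that is familiar for
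localizations of spaces; see~\cite{Bou,CRT}.

\begin{lem}\label{le:dichotomy}
Let $O$ be admissible. If $k \notin \cM_j$, then $K(k,j)$ is $O$-connected.
\end{lem}

\begin{proof}
Let $c \geq 1$ be least with $k \notin \cM_c$. If $K(k,i)$ is $O$-connected, then
so is the map $1 \to K(k,i+1)$, and hence so is $K(k,i+1)$. It is therefore enough
to show that $Z \defeq O\,K(k,c)$ is contractible.

The type $Z$ is pointed and truncated, and it is connected because sets are modal.
As $O$ preserves products and pointed homotopies, the H-space structure on $K(k,c)$
induces one on $Z$, and $O$ takes the $r$-th power map of $K(k,c)$ to that of $Z$.
On homotopy groups, the $r$-th power map is multiplication by $r$. For
$k = \F_\ell$, the $\ell$-th power map of $K(k,c)$ is constant. For $k = \Q$, the
$r$-th power map is an equivalence for every $r \geq 1$. These properties pass to
$Z$, so in both cases the homotopy groups of $Z$ are $k$-vector spaces.

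Suppose that $\pi_m Z \neq 0$ for some $m \geq c$, and take the largest such $m$.
Let $W$ be the base point component of $\Omega^{m-c} Z$. It is modal, since
propositions are modal, and it is $c$-truncated. For $1 \leq i < c$, the fibres of
$\|W\|_i \to \|W\|_{i-1}$ are merely equivalent to $K(\pi_i W,i)$, which is modal
by the choice of $c$ and Lemma~\ref{le:closure}(b). So $\|W\|_{c-1}$ is modal, and
hence so is the fibre $K(\pi_m Z,c)$ of $W \to \|W\|_{c-1}$. But $k$ is a retract
of the nonzero vector space $\pi_m Z$, so $k \in \cM_c$, a contradiction.

Thus $Z$ is $(c-1)$-truncated, and $\eta : K(k,c) \to Z$ is constant. By the
universal property of $\eta$, the identity map of $Z$ is constant.
\end{proof}

\begin{lem}\label{le:perp}
Let $M$ be an abelian group with $\Hom(k,M) = 0 = \Ext(k,M)$. Then
$K(k,j) \pto K(M,i)$ is contractible for all $i, j \geq 1$.
\end{lem}

\begin{proof}
Take a free resolution $0 \to \Z^{(S)} \xrightarrow{d} \Z^{(S)} \to k \to 0$.
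For $\F_\ell$, let $S$ be a point and $d = \ell$. For $\Q$, let $S = \N$ and
$d(e_r) = e_r - (r+1)e_{r+1}$. Realize $d$ by a pointed self-map of
$\bigvee_S S^1$, and let $P$ be its cofibre, a connected type. For any abelian
group $N$, the type $P \pto K(N,i)$ is the fibre of the self-map of $K(N^S,i-1)$
induced by $\Hom(d,N)$.

By hypothesis $\Hom(d,M)$ is an isomorphism, so $P \pto K(M,i)$ is contractible.
Since $K(M,i)$ is connected, it is $P$-null. On the other hand,
$(P \pto K(k,1)) \simeq \Hom(k,k)$ is not contractible. So nullification at $P$ and
$S^{i+1}$ is an admissible modality for which $K(M,i)$ is modal and $K(k,1)$ is
not. By Lemmas~\ref{le:closure}(a) and~\ref{le:dichotomy}, every $K(k,j)$ is
connected for this modality, and the claim follows.
\end{proof}

\begin{lem}\label{le:groups}
Let $O$ be admissible, let $Y$ be a pointed modal type, and let $m \geq 2$.
\begin{enumerate}
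\item[(a)] If $k \notin \cM_m$, then $\Hom(k,\pi_m Y) = 0$.
\item[(b)] If $k \notin \cM_{m-1}$, then $\Hom(k,\pi_m Y) = 0 = \Ext(k,\pi_m Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The universal cover of $Y$ is the total space of a family of sets over $Y$, so it
is modal. We may therefore assume that $Y$ is simply connected. Then, for
$i \geq 2$, the map $\|Y\|_i \to \|Y\|_{i-1}$ is the fibre of a pointed map
$\|Y\|_{i-1} \to K(\pi_i Y,i+1)$~\cite[Section~2]{Sco}.

We use descending induction on $m$, starting above the truncation level of $Y$.
In both parts $k \notin \cM_m$, so the inductive hypothesis (b) applies to
$\pi_i Y$ for all $i > m$. Put $G \defeq \pi_m Y$. Let $j \in \{m-1,m\}$ satisfy
$k \notin \cM_j$, and put $K \defeq K(k,j)$. Lemma~\ref{le:perp} and the fibre
sequences above give
\[
  (K \pto Y) \simeq (K \pto \|Y\|_m),
\]
and the left side is contractible by Lemma~\ref{le:dichotomy}. Consider the fibre
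sequence
\[
  (K \pto K(G,m)) \longrightarrow (K \pto \|Y\|_m)
  \longrightarrow (K \pto \|Y\|_{m-1}).
\]
Its base is a set by~\cite[Lemma~8.6.1]{Uni}, since $1 \to K$ is $(m-3)$-connected.
Its total space is contractible. Hence $K \pto K(G,m)$ is contractible.

For $j = m$, this says that $\Hom(k,G) = 0$. In part (b) we may also take
$j = m-1$. An extension $0 \to G \to G' \to k \to 0$ gives a fibre sequence
$K(G',m-1) \to K \to K(G,m)$. Its second map is null, so its first map has a
pointed section. Applying $\pi_{m-1}$ splits the extension.
\end{proof}

We need one fact from algebra.

\begin{lem}\label{le:reduced}
Let $G$ be an abelian group with $\Hom(\Q,G) = 0$. If $G/\ell G$ is small for every
prime $\ell$, then $G$ is small.
\end{lem}

\begin{proof}
Choose representatives for the elements of every $G/\ell G$, and let $H$ be the
subgroup they generate. Then $H$ is small and $G/H$ is divisible. So
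$\Ext(\Q/\Z,G/H) = 0$, and $\Ext(\Q/\Z,H) \to \Ext(\Q/\Z,G)$ is surjective. Its
domain is small, being a quotient of $H^\N$. Finally, the exact sequence
\[
  0 = \Hom(\Q,G) \to \Hom(\Z,G) \to \Ext(\Q/\Z,G)
\]
embeds $G$ in a small group.
\end{proof}

\begin{defn}
Fix $n \geq -1$ and a family $E$ of types. A \dfn{test type} is an $n$-type in
$\UU'$ whose identity types are $E$-null. A type $F$ is \dfn{$(E,n)$-acyclic} if
the identity types of every test type are $F$-null. A map is $(E,n)$-acyclic if its
fibres are.
\end{defn}

All $n$-acyclic types and all members of $E$ are $(E,n)$-acyclic. If the family $E$
is empty, then $(E,n)$-acyclic means $n$-acyclic. Neither the definition nor these
remarks use choice.

\begin{thm}\label{th:null-small}
Assume the axiom of choice. If $X$ is small, $Y$ is an $E$-null $n$-type and
$p : X \to Y$ is $(E,n)$-acyclic, then $Y$ is small.
\end{thm}

\begin{proof}
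Propositions are small, so assume that $Y$ is not a proposition. Then $n \geq 0$,
and we claim that every member of $E$ is connected. If one were empty, $Y$ would be
contractible. If one had two distinct components, it would have $S^0$ as a retract,
so $Y$ would be $S^0$-null and hence a proposition.

It follows that nullification $O$ at $E$ and $S^{n+1}$ is admissible. The type $Y$
is $O$-modal. Put $n' \defeq \min(n,1)$. Every $n'$-type is a test type, so $p$ is
$n'$-acyclic. Thus $p$ is surjective, and $\|Y\|_{n'}$ is small by
Theorem~\ref{th:acyclic-small}.

Suppose that $2 \leq m \leq n$ and that $\|Y\|_{m-1}$ is small. By induction and
(S2), it suffices to show that $G \defeq \pi_m(Y,px)$ is small for each $x : X$.
If $M \in \cM_{m-1}$, then $K(M,m)$ is a test type. So Lemma~\ref{le:cover} shows
that
\begin{equation}\label{eq:homsmall}
  \Hom(G,M) \text{ is small for every small } M \in \cM_{m-1}.
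\end{equation}

\emph{Case 1: $\Q \notin \cM_{m-1}$.}
By Lemma~\ref{le:groups}(b), $\Hom(\Q,G) = 0$. Let $\ell$ be a prime. If
$\F_\ell \in \cM_{m-1}$, then $G/\ell G$ is small by~\eqref{eq:homsmall}, because
it embeds in $\F_\ell^{\Hom(G,\F_\ell)}$. Otherwise
$G/\ell G \cong \Ext(\F_\ell,G) = 0$ by Lemma~\ref{le:groups}(b). So $G$ is small
by Lemma~\ref{le:reduced}.

\emph{Case 2: $\Q \in \cM_{m-1}$.}
Let $\Lambda$ be the set of primes $\ell$ with $\F_\ell \in \cM_m$, and put
\[
  M \defeq \Q \times \prod_{\ell \in \Lambda} \Z/\ell^\infty .
\]
This group is small and divisible, and it lies in $\cM_{m-1}$ by
Lemma~\ref{le:closure}. By Lemma~\ref{le:groups}(a), $G$ has no $\ell$-torsion for
$\ell \notin \Lambda$. Hence every nonzero cyclic subgroup of $G$ has a nonzero
homomorphism to $M$, which extends to $G$ because $M$ is injective. So $G$ embeds
in $M^{\Hom(G,M)}$, and this is small by~\eqref{eq:homsmall}.
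\end{proof}

\section{Localizations at large families}\label{se:main}

From now on, choice is assumed only where stated. We use the following restriction
principle~\cite[Proposition~3.2]{Chr}: if $L_f X$ is small for every $X : \UU$,
then the $f$-local types in $\UU$ are reflective.

\begin{thm}\label{th:separated}
Let $g$ be a small family of maps between compact types, and let $f$ be any family
of maps in $\cL_g$. Then the $g$-separated $f$-local types form a reflective
subuniverse of $\UU$.
\end{thm}

\begin{proof}
Write $g_j : C_j \to D_j$, and let $\nabla_j : D_j \sqcup_{C_j} D_j \to D_j$ be the
codiagonal. For any type $Y$, the map $\nabla_j^*$ is the diagonal of $g_j^*$. So
$Y$ is $\nabla$-local exactly when it is $g$-separated. Let $\bar f$ be the union
of the families $f$ and $\nabla$. Its local types are the ones in the statement.

The first inclusion $D_j \to D_j \sqcup_{C_j} D_j$ is a pushout of $g_j$, and its
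composite with $\nabla_j$ is the identity. By cancellation in the left class,
$\nabla_j$ lies in $\cL_g$. Thus all of $\bar f$ lies in $\cL_g$, and so
$\cL_{\bar f} \subseteq \cL_g$.

Let $X : \UU$ and $Y \defeq L_{\bar f} X$. Then $\eta : X \to Y$ lies in $\cL_g$.
The fibres of $g_j^* : Y^{D_j} \to Y^{C_j}$ are propositions, so they are small.
By Theorem~\ref{th:replacement}, $Y$ is small.
\end{proof}

\begin{lem}\label{le:left}
If every map in a family $f$ is $(E,n)$-acyclic, then so is every map in $\cL_f$.
\end{lem}

\begin{proof}
Let $O$ be nullification at all the fibres of all the maps in $f$. The
$O$-connected maps form the left class of an orthogonal factorization system. This
class contains $f$, so it contains $\cL_f$. The identity types of a test type are
$O$-modal by hypothesis, and hence are null for every $O$-connected type.
\end{proof}

\begin{thm}\label{th:truncated}
Let $n \geq -1$ and let $f$ be any family of $n$-acyclic maps.
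\begin{enumerate}
\item[(a)] The $f$-local $n$-types form a reflective subuniverse of $\UU$.
\item[(b)] Assume the axiom of choice, and let $E$ be any family of types. Then the
$n$-types that are $f$-local and $E$-null form a reflective subuniverse of $\UU$.
In particular, the $E$-null $n$-types form a modality on $\UU$.
\end{enumerate}
\end{thm}

\begin{proof}
In part (a), take $E$ to be the empty family. Let $\bar f$ consist of $f$, the map
$S^{n+1} \to 1$, and the maps $E_t \to 1$ for the members $E_t$ of $E$. All of
these are $(E,n)$-acyclic. By Lemma~\ref{le:left}, so is
$\eta : X \to L_{\bar f} X$, and its codomain is an $E$-null $n$-type. When $X$ is
small, this codomain is small by Theorem~\ref{th:acyclic-small} in part (a), and by
Theorem~\ref{th:null-small} in part (b). The last assertion holds because null
types are closed under $\Sigma$-types.
\end{proof}

The factorization systems of~\cite[Theorem~3.6]{Chr} extend to the same generality.

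\begin{thm}\label{th:OFS}
Under the hypotheses of Theorem~\ref{th:separated} or of either part of
Theorem~\ref{th:truncated}, let $\bar f$ be the family constructed in the proof.
Then the maps in $\UU$ that are right orthogonal to $\bar f$ form the right class
of an orthogonal factorization system on $\UU$.
\end{thm}

\begin{proof}
Factor a map between small types as $X \xrightarrow{l} W \xrightarrow{r} V$, with
$l \in \cL_{\bar f}$ and $r \in \cR_{\bar f}$. It suffices to show that $W$ is
small. The two classes then restrict to $\UU$, where they determine each other by
the retract argument, and resizing makes their defining predicates small.

In the setting of Theorem~\ref{th:separated}, $r$ is right orthogonal to
$\nabla_j$, so $W^{D_j} \to W^{C_j} \times_{V^{C_j}} V^{D_j}$ is an embedding. The
projection from this pullback to $W^{C_j}$ has small fibres, because $V$ is small.
So $W^{D_j} \to W^{C_j}$ has small fibres, and Theorem~\ref{th:replacement} applies
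to $l$.

In the setting of Theorem~\ref{th:truncated}, let $v : V$. The map
$\fib_{r \circ l}(v) \to \fib_r(v)$ is a pullback of $l$, so it is $(E,n)$-acyclic.
Its domain is small and its codomain is an $E$-null $n$-type. By
Theorem~\ref{th:acyclic-small} or~\ref{th:null-small}, $\fib_r(v)$ is small. Hence
$W \simeq \sum_v \fib_r(v)$ is small.
\end{proof}

A type is \dfn{acyclic} if its suspension is contractible. Buchholtz, de Jong and
Rijke~\cite{BJR} ask for a type-theoretic construction of a modality whose
connected types are the acyclic ones. We obtain the $n$-acyclic version outright,
and the full version when Postnikov towers converge.

\begin{cor}\label{co:acyclic}
\leavevmode
\begin{enumerate}
\item[(a)] For each $n \geq -1$, there is a modality on $\UU$ whose connected types
are exactly the $n$-acyclic types.
\item[(b)] Suppose that $Y \to \lim_n \|Y\|_n$ is an equivalence for every
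$Y : \UU'$. Then the $f$-local types in $\UU$ are reflective for every family $f$
of maps with acyclic fibres, and there is a modality on $\UU$ whose connected types
are exactly the acyclic types.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Apply Theorem~\ref{th:truncated}(a) to the maps $A \to 1$, where $A$ ranges
over the $n$-acyclic types in $\UU$. This gives a modality for which every such $A$
is connected. The identity types of any small $n$-type are modal. So if $F$ is
connected for this modality, then $\|\susp F\|_n$ is $\susp F$-null, and hence
contractible.

(b) By Lemma~\ref{le:left}, $\eta : X \to L_f X$ is $n$-acyclic for every $n$. If
$X$ is small, then every $\|L_f X\|_n$ is small by Theorem~\ref{th:acyclic-small},
and so is their limit $L_f X$. Now nullify all acyclic types in $\UU$. Every
identity type is modal. So if $F$ is connected for this modality, then $\susp F$ is
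$\susp F$-null, and hence contractible.
\end{proof}

\section{Examples and limitations in spaces}\label{se:spaces}

We now work classically in the simplicial model, as in~\cite[Section~6]{Chr}.
Spaces, sets and cardinals are those of $\UU$, and a class is a family indexed in
$\UU'$. Here an accessible localization is a localization at a set of maps.

\subsection{Non-accessible examples}

We adapt the reduced products used in~\cite{CSS}. Let $\kappa$ and $\lambda$ range
over the uncountable regular cardinals. For a group $\Gamma$, let $\Gamma_\lambda$
be the quotient of $\Gamma^\lambda$ by the normal subgroup of elements whose
support has cardinality less than $\lambda$. The diagonal
$\Gamma \to \Gamma_\lambda$ is injective. Call a subgroup of $\Gamma_\kappa$
\dfn{thin} if its cardinality is less than $\kappa$.

\begin{lem}\label{le:thin}
Assume that there are no measurable cardinals, and that every abelian subgroup of
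$\Gamma$ embeds in $\Z[1/2]$.
\begin{enumerate}
\item[(a)] Every homomorphism from $\Gamma_\lambda$ to a thin subgroup $\Delta$ of
$\Gamma_\kappa$ is trivial.
\item[(b)] If $B\Delta$ is local for every thin subgroup $\Delta$ of every
$\Gamma_\kappa$, and no $B\Gamma_\kappa$ is local, then the localization is not
accessible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a lift in $\Gamma^\kappa$ of each element of $\Delta$. By regularity,
these lifts respect multiplication on a common final segment of $\kappa$. So
$\Delta$ embeds in a power of $\Gamma$, and it suffices to treat a homomorphism
$\phi : \Gamma_\lambda \to \Gamma$. Given $x \in \Gamma^\lambda$, consider the
homomorphism
\[
  \Z^\lambda \to \Gamma, \qquad (n_\alpha) \mapsto \phi\,[(x_\alpha^{n_\alpha})].
\]
It kills the elements of finite support, and its image embeds in $\Z[1/2]$. In the
absence of measurable cardinals, the theorems of S\k{a}siada and
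\L{}o\'s~\cite[Section~94]{Fuc} say that a homomorphism from $\Z^\lambda$ to a
countable reduced torsion-free abelian group is zero if it kills the elements of
finite support. Hence $\phi\,[x] = 1$.

(b) The local spaces for a set of maps are closed under $\kappa$-filtered homotopy
colimits once $\kappa$ exceeds the sizes of the domains and codomains. But
$B\Gamma_\kappa$ is the $\kappa$-filtered union of the spaces $B\Delta$ with
$\Delta$ thin.
\end{proof}

\begin{prop}\label{pr:example}
Let $h$ be a set of maps between simply connected finite complexes.
Theorem~\ref{th:separated} gives a localization whose simply connected local spaces
are exactly the $h$-local ones, and which is not accessible if there are no
measurable cardinals.
\end{prop}

In particular, when $h$ is empty, all simply connected spaces are local.

\begin{proof}
Remove an open ball from a closed hyperbolic integral homology $3$-sphere to obtain
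a finite acyclic complex $H$. Its fundamental group $\Gamma$ is nontrivial, and the
nontrivial abelian subgroups of $\Gamma$ are infinite cyclic by Preissmann's
theorem. Let $f_\lambda$ be the inclusion of $B\Gamma_\lambda$ into the mapping
cone of $H \to B\Gamma \to B\Gamma_\lambda$. Let $g$ consist of $h$ and $H \to 1$,
and let $f$ consist of $h$ and all the $f_\lambda$. Each $f_\lambda$ is a pushout
of $H \to 1$, so $f$ lies in $\cL_g$.

Since $\susp H$ is contractible, $Y \to Y^H$ is an embedding for every $Y$. So
every $f$-local space is $g$-separated, and the $f$-local spaces are reflective by
Theorem~\ref{th:separated}. Moreover, $f_\lambda^*$ is a pullback of this
embedding. Thus $Y$ is $f_\lambda$-local exactly when every map
$B\Gamma_\lambda \to Y$ becomes null-homotopic on $H$.

This holds for simply connected $Y$, by obstruction theory. It fails for
$Y = B\Gamma_\lambda$, since the diagonal is injective. If there are no measurable
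cardinals, it holds for $B\Delta$ with $\Delta$ thin, by Lemma~\ref{le:thin}(a).
All $1$-types are $h$-local, so Lemma~\ref{le:thin}(b) applies.
\end{proof}

\begin{ex}
Assume that there are no measurable cardinals. Let $\Gamma = \Z[1/2]$ and
$n \geq 2$, and apply Theorem~\ref{th:truncated}(b) to the class of spaces
$B\Gamma_\lambda$. The resulting modality is not accessible, by
Lemma~\ref{le:thin}. Each $\Gamma_\lambda$ is a $\Z[1/2]$-module, so its reduced
mod~$2$ cohomology vanishes and $K(\F_2,n)$ is modal. The $1$-types
$B\Gamma_\lambda$ are not modal. So the modal types do not lie between the
$(m-1)$-types and the $m$-types for any $m$, and this modality is not one of those
given by Christensen's theorem.
\end{ex}

\subsection{The need for hypotheses}

A class of groups is an \dfn{orthogonality class} if, for some class $S$ of
homomorphisms, it consists of the $M$ for which $\Hom(\phi,M)$ is bijective for all
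$\phi \in S$. Prze\'zdziecki proved that the weak Vop\v{e}nka principle is
equivalent to the reflectivity of all orthogonality classes of groups~\cite{P1},
and also to the same statement for abelian groups~\cite{P2}. The following
consequence is a variant of the argument in~\cite{CG}.

\begin{prop}\label{pr:sharp}
Fix $n \geq 1$. Each of the following implies the weak Vop\v{e}nka principle.
\begin{enumerate}
\item[(a)] For every class $f$ of $(n-2)$-connected maps, the $f$-local $n$-types
are reflective.
\item[(b)] For every class $f$ of $(n-1)$-connected maps, the $f$-local spaces are
reflective.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). In what follows, groups are abelian if $n \geq 2$. Given a class $S$ of
homomorphisms, let $f$ consist of the $(n-2)$-connected maps $K(\phi,n)$ for
$\phi \in S$. For a pointed $n$-type $Y$ we have
$(K(G,n) \pto Y) \simeq \Hom(G,\pi_n Y)$. So an $n$-type is $f$-local exactly when
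its $n$-th homotopy groups, at all base points, are orthogonal to $S$. In
particular all $(n-1)$-types are local, so the reflection does not change
$(n-1)$-truncations. The reflection of $K(G,n)$ is therefore some $K(G',n)$, and
$G \to G'$ is a reflection into the orthogonality class of $S$. Prze\'zdziecki's
theorems now apply.

Statement (b) implies (a) for $n+1$, by adding the map $S^{n+2} \to 1$ to $f$.
\end{proof}

So, without large cardinals, separatedness cannot be omitted from
Theorem~\ref{th:separated}, and the maps $E_t \to 1$ in
Theorem~\ref{th:truncated}(b) cannot be replaced by arbitrary maps.

\section{The relationship to past work}\label{se:past}

\subsection{Type theory}

The closest earlier work is~\cite{Chr}. The plan of localizing in a larger universe
and then proving smallness comes from there, and Theorems~\ref{th:separated}
and~\ref{th:truncated}(a) each contain its main theorem under the same axioms.

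The construction $F \mapsto F^+$ is Kelly's~\cite{Kel}, in the pushout-product form
of Anel and Leena Subramaniam~\cite{AL}. Rijke~\cite{R2} used sequential colimits
to construct localizations at small families of maps between compact types. What
Theorem~\ref{th:replacement} adds is that the relative construction stays small
over a large codomain, under a hypothesis on extension types alone. This extends
the idea of the modified join construction~\cite{R1}.

Acyclic and $n$-acyclic maps were developed in type theory in~\cite{BJR}. By
external methods, the acyclic modality was constructed for spaces by
Raptis~\cite{Rap} and for $\infty$-toposes by Hoyois~\cite{Hoy}.

\subsection{Topology and category theory}

The classical ancestor of Theorems~\ref{th:separated} and~\ref{th:truncated}(a) is
the result that one can localize a cocomplete, co-wellpowered category at any class
of epimorphisms; see Freyd and Kelly~\cite{FK}. The theorems of
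Section~\ref{se:small} take the place of co-wellpoweredness, and need neither
choice nor transfinite induction. A different source of existence theorems in ZFC
is a bound on the logical complexity of the class~\cite{BCMR}; our families are
subject to no such bound.

The closest precedent for Theorem~\ref{th:truncated}(b) is Bousfield's
determination of the nullifications of nilpotent Postnikov spaces at a single
space~\cite{Bou}. Lemmas~\ref{le:dichotomy}--\ref{le:groups} are type-theoretic
counterparts of phenomena known from that work and from~\cite{CRT}, and we do not
claim that they are new for spaces. Theorem~\ref{th:null-small} bounds the size of
the localization without computing it. This is why it needs no nilpotence
hypothesis and allows a large family of $n$-acyclic maps to be inverted at the same
time.

We do not know whether compactness can be removed from
Theorem~\ref{th:separated} within type theory, or whether choice or truncation can
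be removed from the last assertion of Theorem~\ref{th:truncated}(b). The proofs in
this paper have not been formalized.

\end{document}
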